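# A short proof of the presentation of the big cactus group and of its action on invariant tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieden, Pylyavskyy and Rybnikov proved that the big cactus group $J'_n$ is the quotient of the cactus group by $n-1$ Dynkin-reversal relations. We observe that these relations say exactly that $n$ explicit involutions multiply like the reflections of an $n$-gon. The theorem then follows by listing $n$ cosets. The same observation gives a short proof, in all semisimple types, that the cactus action on invariant tensors of crystals factors through $J'_n$.

## 1. Introduction

For an interval $I\subseteq[1,n]$, let $w_I\in\mathfrak S_n$ be the permutation that reverses $I$ and fixes everything else. The *cactus group* $\mathcal C_n$ has generators $s_I$, with $s_I=1$ if $|I|\le1$, and relations
$$
s_I^2=1,\qquad s_Is_J=s_Js_I\quad(I\cap J=\emptyset),\qquad s_Is_Js_I=s_{w_I(J)}\quad(J\subseteq I).
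$$
For $0\le k\le n$ put
$$
a_k=s_{[1,k]},\qquad b_k=s_{[k+1,n]},\qquad d_k=a_kb_k .
$$
The full reversal is $q=s_{[1,n]}=d_0=d_n$. The *Bender–Knuth elements* [CGP] are
$$
t_i=a_ia_{i+1}a_ia_{i-1}\qquad(1\le i<n).
$$

Classically, $\mathcal C_n=\pi_1^{\mathfrak S_n}(\overline M_{0,n+1}(\mathbb R))$, where $\mathfrak S_n$ fixes one marking, called the root. Henriques's *big cactus group* [He] is $J'_n=\pi_1^{\mathfrak S_n}(\overline M_{0,n}(\mathbb R))$. Forgetting the root induces a homomorphism $f_*:\mathcal C_n\to J'_n$. Throughout, $n\ge3$.

The following three results are due to Frieden, Pylyavskyy and Rybnikov [FPR]. The first is their main theorem.

**Theorem A.** *The map $f_*:\mathcal C_n\to J'_n$ is surjective. Its kernel is the normal closure $N$ of the elements $qt_iq\,t_{n-i}$, $1\le i<n$.*

**Corollary B.** *The same quotient is obtained by imposing $t_{i_1}\cdots t_{i_\ell}=q$ for every reduced word $(i_1,\dots,i_\ell)$ for the longest element $w_0\in\mathfrak S_n$ that is adapted to an orientation of $A_{n-1}$.*

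**Theorem C.** *Let $B_1,\dots,B_n$ be finite normal crystals of a complex semisimple Lie algebra. The action of $\mathcal C_n$ on the invariants of their tensor products, taken in all orders, factors through $J'_n$. On these invariants, every adapted reduced word for $w_0$ acts by*
$$
x_1\otimes\cdots\otimes x_n\longmapsto \xi x_n\otimes\cdots\otimes\xi x_1,
$$
*where $\xi$ is the Schützenberger involution.*

### Previous proofs

I know of no proofs other than those in [FPR]. Their proof of Theorem A uses two results from forthcoming work of Gurenkova, Halacheva and Rybnikov. One identifies the $t_i$ with paths between caterpillar curves, and the other is a generation theorem for the mirabolic cactus group.

Their proof of Theorem C in general type uses the Gaudin monodromy theorem [HKRW], the projective invariance of the reduced Gaudin algebra, and a descent argument for eigenline coverings. They also give a combinatorial proof in type $A$.

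A different presentation of $J'_n$, by polygon subdivisions and dihedral symmetries, appears in [DJS, §8.6]. We do not use it.

### What is new

The proofs of Theorems A and C are new. Both start from the observation that the Dynkin-reversal relations are equivalent to
$$
d_0d_1=d_1d_2=\cdots=d_{n-1}d_n. \tag{D}
$$

* **Theorem A (§§2–3).** A two-case coset computation replaces the mirabolic generation theorem, and no geometric description of the $t_i$ is needed. The only input is the classical tiling description of $\mathcal C_n$ as a fundamental group, which underlies the definition of $f_*$.
* **Theorem C (§5).** The relations (D) say that moving $k$ tensor factors to the back at once is the same as moving them one at a time. We deduce this from Kashiwara's existence, uniqueness and tensor product theorems for crystal bases. No Gaudin algebras, canonical bases or $R$-matrices are used.

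From [FPR] we keep the idea of viewing $\mathcal C_{n-1}$ as a subgroup of $J'_n$ by treating the marking $n$ as a root. The deduction of Corollary B in §4 is a condensed form of their flip argument, included for completeness.

## 2. The algebra

We use three immediate consequences of the cactus relations.

* $a_j$ commutes with $b_k$ for $j\le k$. In particular $d_k^2=1$.
* $qa_kq=b_{n-k}$.
* The $a_j$ generate $\mathcal C_n$, since $s_{[i,j]}=a_ja_{j-i+1}a_j$.

Put $G=\mathcal C_n/N$.

**Lemma 1.** *$G$ is the quotient of $\mathcal C_n$ by the relations (D).*

*Proof.* Let $1\le i<n$ and $g=b_ib_{i+1}$. In $\mathcal C_n$ we have
$$
d_id_{i+1}=g\,a_ia_{i+1},\qquad d_id_{i-1}=a_ia_{i-1}\,b_ib_{i-1},\qquad qt_{n-i}q=b_ib_{i-1}\,g .
$$
Therefore
$$
d_id_{i+1}d_id_{i-1}=g\,(t_i\cdot qt_{n-i}q)\,g^{-1}.
$$
The left side is the relator for $d_id_{i+1}=d_{i-1}d_i$. The right side is conjugate to the relator $qt_{n-i}q\,t_i$. ∎

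Let $H\subseteq G$ be the subgroup generated by the $s_I$ with $I\subseteq[1,n-1]$. It is a quotient of $\mathcal C_{n-1}$.

**Lemma 2.** $G=Hd_0\cup Hd_1\cup\cdots\cup Hd_{n-1}$.

*Proof.* In $G$, put $r=d_0d_1$. By (D), $d_k=d_0r^k$, and so $r^n=d_0d_n=1$. Hence the dihedral group $D=\langle d_0,d_1\rangle$ consists of the elements $d_k$ and $d_{n-1}d_k=r^{k+1}$, for $0\le k<n$. Since $d_{n-1}=a_{n-1}\in H$, the union in the statement equals $HD$.

This set contains $1$, and the involutions $a_j$ generate $G$. So it suffices to show that $d_ka_j\in HD$ for $0\le k<n$ and $1\le j\le n$. The cactus relations give
$$
d_ka_j=
\begin{cases}
s_{[k-j+1,\;k]}\;d_k, & j\le k,\\[2pt]
d_kb_jd_j=s_{[k+1,\;n+k-j]}\;d_kd_j, & j>k.
\end{cases}
$$
In both cases the displayed interval lies in $[1,n-1]$. ∎

## 3. Proof of Theorem A

### 3.1. The classical description of the cactus group

For $m\ge2$, let $X_m=\overline M_{0,m+1}(\mathbb R)$, with markings $1,\dots,m$ and a root. Let $P_m\subseteq X_m$ be the closure of the set of smooth curves whose markings lie in the cyclic order $1,\dots,m,\text{root}$.

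The tile $P_m$ is an associahedron, and so is contractible [Kap, De]. Its facets $F_I$ are indexed by the intervals $I\subset[1,m]$ with $2\le|I|<m$. The facet $F_I$ consists of the curves in $P_m$ on which a node separates $I$ from the other markings. For the remaining intervals put $F_I=P_m$. In all cases $w_IF_I=F_I$.

Fix a base point $x_0\in P_m$. An element of $\pi_1^{\mathfrak S_m}(X_m)$ is a pair $(w,\gamma)$, where $w\in\mathfrak S_m$ and $\gamma$ is a homotopy class of paths from $x_0$ to $wx_0$. The product is $(w,\gamma)(w',\gamma')=(ww',\gamma\cdot w\gamma')$.

For $x\in P_m\cap wP_m$, let $[w;x]$ be the element with permutation $w$ whose path runs from $x_0$ to $x$ inside $P_m$, and then to $wx_0$ inside $wP_m$. It is well defined because the tiles are contractible. If $w$ and $w'$ both fix $x\in P_m$, then
$$
[w;x]\,[w';x]=[ww';x], \tag{1}
$$
because the middle part of the product path is a loop in $wP_m$.

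The classical theorem is the following; see [De], [DJS, Theorem 4.7.2] and [HK, §1.4 and Theorem 9].

> **(T)** The assignment $s_I\mapsto[w_I;x]$, with any $x\in F_I$, defines an isomorphism $\mathcal C_m\to\pi_1^{\mathfrak S_m}(X_m)$.

In words, along $s_I$ the markings in $I$ bubble off and return in the reverse order. For $m=2$ the space is a point and both groups have order two.

### 3.2. Forgetting the root

Regard $\overline M_{0,n}(\mathbb R)$ as $X_{n-1}$, with the marking $n$ as its root. The forgetful map $f:X_n\to X_{n-1}$ is $\mathfrak S_n$-equivariant and sends $P_n$ into $P_{n-1}$. Base $J'_n$ at $f(x_0)$, and use the notation $[w;y]\in J'_n$ for all $w\in\mathfrak S_n$. Then
$$
f_*[w;x]=[w;f(x)]. \tag{2}
$$

**Step 1: the relations (D) hold in $J'_n$.** The permutation of $d_k$ is $\delta_k=w_{[1,k]}w_{[k+1,n]}$, that is,
$$
\delta_k(j)\equiv k+1-j\pmod n .
$$
This is a reflection of the $n$-gon. Cyclic orders on $\mathbb{RP}^1$ are defined only up to reversal, so $\delta_kP_{n-1}=P_{n-1}$.

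Consider the smooth curve with root at $\infty$ and with the marking $j$ at $\varepsilon j$ for $j\le k$ and at $1+\varepsilon j$ for $j>k$. Let $x\in P_n$ be its limit as $\varepsilon\to0^+$. Each of the blocks $[1,k]$ and $[k+1,n]$, if it has at least two elements, lies equally spaced on its own component of $x$. So $x$ lies in $F_{[1,k]}\cap F_{[k+1,n]}$ and is fixed by both $w_{[1,k]}$ and $w_{[k+1,n]}$. By (T), (1) and (2),
$$
f_*(d_k)=[\delta_k;f(x)].
$$

Since $\delta_kP_{n-1}=P_{n-1}$, the path of this element stays in $P_{n-1}$. The same then holds for any product of the $f_*(d_k)$. As $P_{n-1}$ is contractible, such a product is determined by its permutation. The permutation $\delta_k\delta_{k+1}$ is $j\mapsto j-1 \pmod n$ for every $k$, so (D) holds in $J'_n$.

By Lemma 1, $f_*$ induces a homomorphism $\bar f:G\to J'_n$.

**Step 2: $\bar f$ maps $H$ isomorphically onto the subgroup $H'\subset J'_n$ of elements whose permutation fixes $n$.** By definition $H'=\pi_1^{\mathfrak S_{n-1}}(X_{n-1})$.

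For $I\subseteq[1,n-1]$, the map $f$ sends the face $F_I$ of $P_n$ into the face $F_I$ of $P_{n-1}$. Indeed, if $2\le|I|\le n-2$, each side of the separating node keeps at least two markings, so a separating node remains. In the other cases the target face is all of $P_{n-1}$.

By (2), the composite $\mathcal C_{n-1}\twoheadrightarrow H\to H'$ is therefore the isomorphism (T) for $m=n-1$. Hence $H\to H'$ is an isomorphism.

**Step 3: compare cosets.** By Step 2, $\bar f$ maps $Hd_k$ bijectively onto $H'\bar f(d_k)$. For $0\le k<n$, the latter coset consists of all elements of $J'_n$ whose permutation sends $k+1$ to $n$. These $n$ cosets partition $J'_n$, and by Lemma 2 the cosets $Hd_k$ cover $G$. So $\bar f$ is bijective. This proves Theorem A. ∎

## 4. Proof of Corollary B

For a word $\mathbf i=(i_1,\dots,i_\ell)$ write $t_{\mathbf i}=t_{i_1}\cdots t_{i_\ell}$. Let $\mathbf i_0=(1)(2,1)\cdots(n-1,\dots,1)$, a reduced word for $w_0$. We need three identities in $\mathcal C_n$ from [CGP]:
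$$
t_i^2=1,\qquad t_it_j=t_jt_i\quad(|i-j|>1),\qquad t_{\mathbf i_0}=q. \tag{3}
$$
They are quickly checked. For $I\subseteq[1,i-1]$, both $a_ia_{i+1}a_i$ and $a_{i-1}$ conjugate $s_I$ to $s_{w_{[1,i-1]}(I)}$. So $t_i$ commutes with $a_1,\dots,a_{i-1}$. This gives the second identity, and also $t_i^2=(t_ia_{i-1})^2=(a_ia_{i+1}a_i)^2=1$. Telescoping gives $t_k\cdots t_1=a_ka_{k+1}$, and then the third identity.

Let $\Omega$ be an orientation of the path $A_{n-1}$. *Reflecting* at a vertex reverses the arrows there. A word is *adapted* to $\Omega$ if each letter is a source of the orientation obtained from $\Omega$ by reflecting at the preceding letters. Equivalently, for every arrow $j\to k$ of $\Omega$, the letters $j$ and $k$ alternate in the word, starting with $j$.

Consider two moves on reduced words for $w_0$:

* *commutation* of adjacent letters that differ by more than $1$;
* *rotation* $(j,\mathbf x)\mapsto(\mathbf x,n-j)$.

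Let $\mathcal A$ be the set of words obtained from $\mathbf i_0$ by these moves. The next lemma is standard in substance [Lu1, Bé].

**Lemma 3.** *$\mathcal A$ is the set of all adapted reduced words for $w_0$, and every $j\in[1,n-1]$ is the first letter of a word in $\mathcal A$.*

*Proof.* Let $\mathbf i^*$ be obtained from $\mathbf i$ by replacing each $j$ with $n-j$. The letters $j$ and $j+1$ read $j,j+1,\dots,j$ in $\mathbf i_0$, and $j+1,j,\dots,j+1$ in $\mathbf i_0^*$. So they alternate in the cyclic word $\mathbf i_0\mathbf i_0^*$. Both moves preserve this property, since rotation of $\mathbf i$ shifts $\mathbf i\mathbf i^*$ cyclically. Hence every word in $\mathcal A$ is adapted, and rotation reflects its orientation at the first letter.

Suppose a word adapted to $\Omega$ contains a source $j$ of $\Omega$. No neighbour of $j$ precedes the first $j$, so commutations bring $j$ to the front. This has two consequences.

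First, two reduced words for the same permutation that are adapted to the same orientation differ by commutations. They use the same set of letters, so we can make them start with the same letter, delete it, and use induction.

Second, the set of orientations occurring in $\mathcal A$ is closed under reflection at sources. Such reflections can reverse any single arrow $j\to k$: reflect once at every vertex on the $j$ side of that edge, taking tails before heads. So every orientation occurs in $\mathcal A$.

Together these show that $\mathcal A$ contains every adapted reduced word for $w_0$. For the last assertion, take an orientation in which $j$ is a source. ∎

By (3), commutation preserves $t_{\mathbf i}$, and rotation of a word starting with $j$ replaces $t_{\mathbf i}$ by $t_jt_{\mathbf i}t_{n-j}$. Also $t_{\mathbf i_0}=q$. So, in any quotient of $\mathcal C_n$, we have $t_{\mathbf i}=q$ for all $\mathbf i\in\mathcal A$ if and only if $t_jqt_{n-j}=q$ for all $j$. These are the relations of Theorem A, which proves Corollary B. ∎

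## 5. Proof of Theorem C

Let $\mathfrak g$ be a complex semisimple Lie algebra. A *crystal* means a finite disjoint union of crystals $B(\lambda)$ of irreducible representations. Write $\operatorname{Inv}(B)$ for the set of elements that form one-element components. The Schützenberger involution $\xi$ preserves components, so it fixes invariants.

Henriques and Kamnitzer [HK] showed that the *commutor*
$$
\sigma_{A,B}:A\otimes B\to B\otimes A,\qquad x\otimes y\mapsto\xi(\xi y\otimes\xi x),
$$
is a crystal isomorphism, natural in $A$ and $B$. In their action of $\mathcal C_n$, the generator $s_{[i,j]}$ acts on positions $i,\dots,j$ by
$$
x_i\otimes\cdots\otimes x_j\longmapsto\xi(\xi x_j\otimes\cdots\otimes\xi x_i). \tag{4}
$$

**Proposition 4.** *For all crystals $A,B,C$,*
$$
\sigma_{B,\,C\otimes A}\circ\sigma_{A,\,B\otimes C}=\sigma_{A\otimes B,\,C}\qquad\text{on }\operatorname{Inv}(A\otimes B\otimes C).
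$$

We compare the commutor with rotation of invariant tensors of the quantum group, for which the identity is obvious. This idea is known. Rotation is related to canonical bases and promotion in [Lu2, Chapter 28] and [We], and the commutor is obtained as a limit of the unitarized $R$-matrix in [KT]. Here we need the comparison only up to an unspecified scalar, and that follows from Schur's lemma.

Let $U$ be the quantized enveloping algebra of $\mathfrak g$ over $\mathbb Q(v)$, with antipode $S$. Take Kashiwara's coproduct or its opposite, according to the tensor convention used for crystals. In either case there is a group-like element $h=K_{2\rho}^{\pm1}$ with $S^2(u)=h^{-1}uh$ for all $u\in U$ [Ja, Chapter 4].

Let $\mathcal O\subset\mathbb Q(v)$ be the local ring at $v=0$. A *triple* $(V,L,B)$ will mean a finite-dimensional type 1 module $V$ with a crystal basis. Thus $L\subset V$ is an $\mathcal O$-lattice, and the crystal $B$ is a basis of $L/vL$. We use the following facts [Kas, Theorems 1–3].

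* **(K1)** Each irreducible module belongs to a triple $(V(\lambda),L(\lambda),B(\lambda))$.
* **(K2)** A tensor product of triples is a triple, and its crystal is the tensor product of the crystals.
* **(K3)** Every triple is isomorphic to a direct sum of triples from (K1).

Write $V^U$ for the space of invariant vectors, and call $L^U=L\cap V^U$ the *invariant lattice*. By (K3), $L^U/vL^U$ is the subspace of $L/vL$ with basis $\operatorname{Inv}(B)$.

*Proof of Proposition 4.*

**Step 1: rotation.** Define a linear bijection
$$
R=R_{V,W}:V\otimes W\to W\otimes V,\qquad x\otimes y\mapsto y\otimes hx .
$$
By the antipode axiom, a tensor $z$ is invariant if and only if $(1\otimes u)z=(Su\otimes1)z$ for all $u\in U$. For such $z$,
$$
(1\otimes u)Rz=R\,(S^2u\otimes1)z=R\,(1\otimes Su)z=(Su\otimes1)Rz .
$$
So $R$ sends invariants to invariants. It is natural in $V$ and $W$. Since $h$ is group-like,
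$$
R_{W,\,Z\otimes V}\circ R_{V,\,W\otimes Z}=R_{V\otimes W,\,Z}. \tag{5}
$$

**Step 2: comparison with the commutor.** *Let $V,W$ be triples, one of them irreducible. Then some nonzero scalar multiple of $R_{V,W}$ is an isomorphism of invariant lattices that reduces modulo $v$ to the commutor on invariants.*

Say $V=V(\lambda)$; the other case is symmetric. Decompose $W$ by (K3). The lattices, the bases, and the maps $R$ and $\sigma$ all split accordingly. By Schur's lemma, only the summands $V(\lambda^*)\cong V(\lambda)^*$ contribute invariants. These summands are isomorphic as triples, so by naturality a scalar that works for one works for all.

We may therefore take $W=V(\lambda^*)$. Both invariant lattices then have rank one, and both sets of invariants have one element. Choose generators of the two lattices that lift these elements, and scale $R$ to send the first generator to the second.

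**Step 3: the scalars do not matter.** By naturality of $\sigma$, we may assume that $A,B,C$ are the crystals of irreducible modules $V,W,Z$. We may also assume $\operatorname{Inv}(A\otimes B\otimes C)\neq\emptyset$.

Step 2 applies to each of the three maps in (5). After rescaling them, (5) holds up to a factor $\kappa\in\mathbb Q(v)^\times$. The rescaled maps are isomorphisms of nonzero lattices, so $\kappa\in\mathcal O^\times$. Reducing modulo $v$ gives
$$
\sigma_{B,\,C\otimes A}\circ\sigma_{A,\,B\otimes C}=\kappa(0)\,\sigma_{A\otimes B,\,C}
$$
on the span of $\operatorname{Inv}(A\otimes B\otimes C)$. Commutors send basis elements to basis elements, so $\kappa(0)=1$. ∎

*Proof of Theorem C.* For $0\le k\le n$, let $c_k$ be the commutor that exchanges the first $k$ factors with the last $n-k$. An empty product is the one-element crystal. By (4) and $\xi^2=1$, we have $c_kd_k=q$ as operators, so $c_k=qd_k$.

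Let $0\le k<n$. Apply Proposition 4 with $A$ the first factor, $B$ the product of the next $k$ factors, and $C$ the product of the rest. It gives $c_kc_1=c_{k+1}$ on invariants, for every ordering of the factors. Hence, on invariants,
$$
d_kd_{k+1}=c_k^{-1}c_{k+1}=c_1 .
$$
This is independent of $k$, so (D) holds. By Lemma 1 and Theorem A, the action factors through $J'_n$.

By Corollary B, every adapted reduced word for $w_0$ acts on invariants as $q$. If $x=x_1\otimes\cdots\otimes x_n$ is invariant, then so is $qx$. By (4),
$$
qx=\xi(qx)=\xi x_n\otimes\cdots\otimes\xi x_1 .
$$
This proves Theorem C. ∎
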